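# Design of one-dimensional diffusers of light that are Lambertian at all angles of incidence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a recipe for a perfectly conducting one-dimensional random surface that obeys Lambert's cosine law, to any prescribed accuracy, at all nongrazing angles of incidence simultaneously. The result is proved from Maxwell's equations at a fixed wavelength, with diffraction and multiple scattering fully retained. For p-polarized light the profile is single-valued. If an arbitrarily small undercut is allowed, one surface serves both polarizations.

---

Reflectance standards are meant to scatter light with an intensity proportional to the cosine of the scattering angle, from whatever direction they are illuminated. In the infrared, where the usual powders absorb, one would like to produce this behavior by shaping a metal. Maradudin, Simonsen, Leskova and Méndez [1] found a one-dimensional random profile that produces it at normal incidence, in the geometrical optics limit of the Kirchhoff approximation, and supported their design by simulations. Two-dimensional surfaces were later designed in a similar way [2,3], and metasurfaces with nearly Lambertian patterns have been designed and fabricated [4,5].

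The cosine law at *all* angles of incidence is harder to obtain, and the exact results known to us belong to ray optics. Dupuy [6] recently summed all orders of scattering in a microfacet model, obtaining a pattern that is Lambertian at normal incidence only. Plakhov [7] and Angel, Burdzy and Sheffield [8] showed that every reciprocal reflection law is a weak limit of laws produced by overhanging mirrors. In this paper we treat the wave equation itself, and obtain an error bound that holds at each angle of incidence.

Our ingredients have precedents. Arrays of unequal wells are Schroeder's diffusers [9], and the circular orthogonal ensemble is a standard model of chaotic reflection in a waveguide [10]. Superposed gratings [11,12] and thin resonant slits [13] have been used to prescribe the coupling of guided modes. What is new is their assembly into a surface, and the proof that this surface is Lambertian.

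We write $x=x_1$, $z=x_3$ and $k=\omega/c=2\pi/\lambda$. The field $u$ is $H_2$ in p polarization and $E_2$ in s polarization. It obeys $(\nabla^2+k^2)u=0$ in the vacuum, with a Neumann (p) or Dirichlet (s) condition on the metal. The surface lies in $z\le0$ and consists of a random segment of length $L$, as long as we please, repeated periodically. A plane wave incident at the angle $\theta_0$ excites orders with

$$q_m=k\sin\theta_0+2\pi m/L,\qquad \alpha_m=(k^2-q_m^2)^{1/2},\qquad \mathrm{Re}\,\alpha_m,\ \mathrm{Im}\,\alpha_m\ge0 .$$

This problem has a solution of locally finite energy. The efficiencies $e_m$ of its propagating orders, $q_m=k\sin\theta_m$, are uniquely determined and sum to unity [14]. Order $m$ occupies an angular interval $\lambda/(L\cos\theta_m)$, so the mean differential reflection coefficient at $\theta_s=\theta_m$ is

$$\left\langle\frac{\partial R}{\partial\theta_s}\right\rangle=\frac L\lambda\cos\theta_m\,\langle e_m\rangle .\tag{1}$$

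Lambert's law, $\langle\partial R/\partial\theta_s\rangle=\frac12\cos\theta_s$, therefore reads $\langle e_m\rangle=\lambda/2L$.

We will prove the following statement. *There is an absolute constant $C_0$ such that, for every $\lambda$ and all integers $N\ge2$ and $M\ge1$, the surface defined below, with $M$ wells of width about $N\lambda/2$ in each period, satisfies*

$$\left\langle\frac{\partial R}{\partial\theta_s}\right\rangle\ge\frac12\cos\theta_s\left[1-\frac{C_0}{N}\left(\sec^2\theta_0+\sec^2\theta_s\right)\right],\tag{2}$$

$$\sum_m\left|\langle e_m\rangle-\frac{\lambda}{2L}\right|\le \frac{C_0}{N}\left(\sec^2\theta_0+\ln N\right),\tag{3}$$

*for every angle of incidence, every propagating order, and both polarizations. Its undercut can be made arbitrarily small. If only p polarization is required, it is a single-valued step profile $x_3=\zeta(x_1)$.*

To define the surface, choose a width $w$ with $N+\frac14<kw/\pi<N+\frac34$, and put $\mu_n=n\pi/w$ and $\beta_n=(k^2-\mu_n^2)^{1/2}$, on the same branch as $\alpha_m$. The real orthonormal modes $\phi_n$ of a well $0<x<w$ are proportional to $\cos\mu_nx$, $n\ge0$, in p polarization, and to $\sin\mu_nx$, $n\ge1$, in s polarization. Those with $n\le N$ propagate.

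We require $\beta_0,\dots,\beta_N$ to be linearly independent over the rationals. This excludes only countably many widths, because the analytic functions $(t^2-n^2)^{1/2}$ have different singularities and so are linearly independent. The wells are separated by walls of thickness $\Delta=w/N^2$ with flat tops at $z=0$. We put $d=w+\Delta$ and $L=Md$.

For each of the $M$ wells we draw, independently, matrices $S^p$ and $S^s$ of sizes $N+1$ and $N$ from the circular orthogonal ensemble. That is, $S=W^tW$, where $W$ is a Haar-distributed unitary matrix. For $m\le n\le N$ we set $h_{0n}=0$ and

$$\begin{aligned}
h_{mn}&=-\frac{2ik(\beta_m\beta_n)^{1/2}S^s_{mn}}{\phi_m'(w)\phi_n'(w)}\qquad(m\ge1),\\
Z_{mn}&=-\frac{2ik(\beta_m\beta_n)^{1/2}S^p_{mn}}{\phi_m(0)\phi_n(0)}-(-1)^{m+n}(k^2+\beta_m\beta_n)h_{mn},
\end{aligned}\tag{4}$$

using the sine modes in the first line and the cosine modes in the second. These coefficients define two real functions,

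$$h(z)=2\kappa(z)\,\mathrm{Re}\sum_{m\le n}h_{mn}e^{i(\beta_m+\beta_n)z},\qquad
Z(z)=2\kappa(z)\,\mathrm{Re}\sum_{m\le n}Z_{mn}e^{i(\beta_m+\beta_n)z}.\tag{5}$$

Here $H$ is the depth of the well. The smooth cutoff $\kappa$ has ends of a fixed shape; it vanishes within $\lambda$ of $z=0$ and $z=-H$, and equals 1 farther than $2\lambda$ from both.

The floor of the well is flat. Its right wall is $x=w+\nu h(z)$, where $\nu=T/kH$. Its left wall is a fine staircase, with a tread $2j\eta<x<2(j+1)\eta$ at each height $z_j=-\lambda-j\sigma>-H+\lambda$, where $j=0,1,\dots$ and $\eta=k\sigma^2$. In the left half of each tread we cut a vertical slit of width $\eta$, whose depth $\ell_j$ is given by

$$k\eta\tan k\ell_j=\nu\sigma Z(z_j),\qquad 0\le\ell_j<\lambda/2 .\tag{6}$$

We will choose $T$ large, then $H$ large, and then $\sigma$ small. These choices depend on $\lambda$, $N$ and $M$, but not on the realization or the angle of incidence. The only undercut is that of the right wall, and it is $O(\nu)$. If s polarization is not needed, we put every $h_{mn}=0$, and the profile is a step function.

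We begin the proof by matching fields at $z=0$. Let $f=u(x,0)$ and $\psi_m=L^{-1/2}e^{iq_mx}$, and take the incident wave to be $\alpha_0^{-1/2}\psi_0e^{-i\alpha_0z}$. Then $e_m=|y_m|^2$, where $y_m=\alpha_m^{1/2}(f,\psi_m)-\delta_{m0}$.

In a well, let $u_n(z)$ be the coefficient of $\phi_n$. Just below the mouth the propagating part of $u$ is $\sum(a_nU_n^-+b_nU_n^+)$, with $U_n^\pm=\beta_n^{-1/2}\phi_ne^{\pm i\beta_nz}$. Evanescent waves returning from below are measured by

$$r=\sum_{n>N}r_n\phi_n,\qquad r_n=u_n'(0)-|\beta_n|u_n(0).$$

We write $\|g\|_\pm^2=\sum_{n>N}|\beta_n|^{\pm1}|g_n|^2$. Let $A$ be the operator that multiplies $\psi_m$ by $\alpha_m$. Let $B$ multiply each $\phi_n$ in each mouth by $\beta_n$, and vanish on the wall tops. Continuity of $\partial_zu$ gives

$$(A+B)f=2\alpha_0^{1/2}\psi_0+2\sum\beta_n^{1/2}b_n\phi_n-ir ,\tag{7}$$

where the sum runs over all wells.

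Equation (7) holds weakly in the space of quasiperiodic functions with finite $\|v\|_*^2=(|A|v,v)+(|B|v,v)$, which in s polarization must vanish on the wall tops. This is a norm even when some $\alpha_m=0$, by Eq. (10) below applied to each Bloch component. The real and imaginary parts of $((A+B)v,v)$ add up to $\|v\|_*^2$. By the Lax–Milgram theorem, Eq. (7) is uniquely solvable, and $\|f\|_*$ is at most $\sqrt2$ times the dual norm of its right side. Since $a_n=\beta_n^{1/2}f_n-b_n$, we obtain, uniformly in $\theta_0$,

$$y=y^0+Pb+O(\|r\|_-),\qquad a=a^0+Qb+O(\|r\|_-).\tag{8}$$

When $r=0$, conservation of energy gives $|y|^2+|a|^2=1+|b|^2$. Without the incident wave it shows that the matrices $P$ and $Q$ are contractions.

We next estimate $\tau(\theta_0)=|a^0|^2$, the fraction of the power that would enter bottomless wells. In this estimate $C$ denotes absolute constants. The bottomless structure has period $d$, so we work on one such period. We put $\psi=d^{-1/2}e^{iq_0x}$ and rescale $f$ so that $(A+B)f=2\alpha_0\psi$.

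We have $|\beta_n|^2\ge k|k-\mu_n|$, and on either side of $k$ the $j$th smallest value of $|k-\mu_n|$ is at least $j\pi/4w$. Comparison with integrals gives

$$\sum_{\mu_n\le2k}\frac1{|\beta_n|}\le Cw,\qquad \sum_n\frac1{|\beta_n|(\alpha_0^2+|\beta_n|^2)}\le\frac{Cw}{k\alpha_0}.\tag{9}$$

We also have, in the $L^2$ norm of the period,

$$\|v\|^2\le C(w/k)^{1/2}\|v\|_*^2 .\tag{10}$$

Indeed, $|\beta_n|^2\ge\pi k/4w$ gives this bound for the part of $v$ on the mouth. It also holds for the sum of those Fourier components that have $|\alpha_m|^2\ge\pi k/d$. At most two components remain, and their sum $v_1$ obeys $|v_1|^2\le2\|v_1\|^2/d$. Because $\Delta<d/4$, at least half of $\|v_1\|^2$ comes from the mouth, where the first two bounds control it.

Let $\chi(x)$ be a smooth function that vanishes on and near the wall top and equals 1 farther than $1/k$ from it, with $|\chi'|\le Ck$ and $|\chi''|\le Ck^2$. With $g=(1-\chi)\psi$,

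$$(A+B)(f-\chi\psi)=Ag+\alpha_0g+(\alpha_0-B)\chi\psi .\tag{11}$$

The function $g$ is supported on a length $C/k$. We bound the squared dual norm of each term on the right.

- For $Ag$ it is at most $(|A|g,g)\le k\|g\|^2+\|g\|\|g'\|\le C/w$.
- On the mouth, $|g_n|\le C/kw$. By Eq. (9), this part of $\alpha_0g$ contributes at most $k^2[Cw/(kw)^2+\|g\|^2/k]\le C/w$.
- By Eq. (10), the part of $\alpha_0g$ on the wall top contributes at most $Ck^2(\Delta/d)(w/k)^{1/2}\le C/w$.
- Two integrations by parts show that $(\alpha_0^2-\beta_n^2)(\chi\psi)_n$ is the coefficient of $\phi_n$ in $-(\chi''+2iq_0\chi')\psi$, and so has modulus at most $Ck/w$. The coefficients of the last term are therefore bounded by $Ck/(w|\alpha_0+\beta_n|)$. Since $|\alpha_0+\beta_n|^2\ge\alpha_0^2+|\beta_n|^2$, Eq. (9) bounds its contribution by $Ck/(w\alpha_0)$.

Thus $\|f-\chi\psi\|_*^2\le Ck/(w\alpha_0)$. The reflected field at $z=0$ is $f-\psi=(f-\chi\psi)-g$, whence

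$$1-\tau(\theta_0)\le\alpha_0^{-1}\big(|A|(f-\psi),f-\psi\big)\le\frac{C}{N\cos^2\theta_0}.\tag{12}$$

Suppose for the moment that the wells are ideal, so that $r=0$ and $b=Sa$. Here $S$ is the block-diagonal matrix formed from the $M$ matrices of the polarization considered. If $S$ is replaced by $tS$, Eq. (8) gives

$$y(t)=y^0+tPS(1-tQS)^{-1}a^0 .$$

This is a rational function of $t$. Conservation of energy bounds it by 1 for $|t|<1$, so it has no pole in the closed unit disc. The distribution of $S$ is unchanged by multiplication by $e^{i\varphi}$. Averaging over $\varphi$ and keeping one term of Parseval's identity, we find

$$\langle|y_m|^2\rangle\ge\langle|(PSa^0)_m|^2\rangle .$$

The multiply reflected waves can therefore only add to the mean power in each order.

Because $A$ and $B$ are symmetric under the bilinear pairing $\int fv\,dx$, row $m$ of $P$ is the transpose of the vector $a^0$ for incidence at $-\theta_m$. By periodicity, each well carries a fraction $1/M$ of the squared norm of either vector. The blocks of $S$ are independent and have zero mean. A block of size $n$ has the second moments [10]

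$$\langle S_{ab}S_{cd}^*\rangle=\frac{\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{n+1},$$

so that $\langle|v^tSv'|^2\rangle\ge|v|^2|v'|^2/(n+1)$ for any vectors $v,v'$. Since $n\le N+1$ and $\lambda/2L\le1/MN$,

$$\langle e_m\rangle_{\rm ideal}\ge\frac{\tau(\theta_0)\tau(-\theta_m)}{M(N+2)}\ge\frac{\lambda}{2L}\left[1-\frac CN(\sec^2\theta_0+\sec^2\theta_m)\right].\tag{13}$$

We now show that the wells defined by Eqs. (4)–(6) are as close to ideal as we wish. From here on, constants may depend on $k$, $w$ and $M$. For a single well put $X=|a|+|b|+\|f\|_+$. We call its *defect* the least number $D$ such that

$$|b-Sa|+\|r\|_-\le DX\tag{14}$$

for every finite-energy solution in the well, with no condition imposed at the mouth.

We first replace the staircase by a straight wall $x=0$, on which $\partial_xu=-\nu Zu$ in p polarization and $u=0$ in s polarization. The substitution $x=J\xi$, with $J=1+\nu h/w$, maps the well onto a rectangle. The bilinear form of the Helmholtz equation becomes that of the straight well plus $\nu\int\Pi(u,v)\,dz$, where

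$$\Pi(u,v)=\frac1w\int_0^w\!\big[h(u_zv_z-u_\xi v_\xi-k^2uv)-h'\xi(u_\xi v_z+u_zv_\xi)\big]d\xi-Zuv\big|_{\xi=0}+O(\nu).\tag{15}$$

Here $|\Pi(u,v)|\le C\|u\|_z\|v\|_z$, with $\|u\|_z^2=\int(|u|^2+|\nabla u|^2)\,d\xi$, and the last term is bounded by $C\nu\|u\|_z\|v\|_z$. We write $\|u\|^2=\int\|u\|_z^2\,dz$.

Let $F_n(z)$ be the coefficient of $\phi_n$ in $Ju_z-\xi J'u_\xi$. For $n\le N$ we define amplitudes at every depth by

$$2a_ne^{-i\beta_nz}=\beta_n^{1/2}u_n+i\beta_n^{-1/2}F_n,\qquad 2b_ne^{i\beta_nz}=\beta_n^{1/2}u_n-i\beta_n^{-1/2}F_n .$$

Testing the field equation with $U_n^\pm$ times an arbitrary function of $z$ gives the exact equations

$$a_n'=\frac{i\nu}2\Pi(u,U_n^+),\qquad b_n'=-\frac{i\nu}2\Pi(u,U_n^-).\tag{16}$$

The propagating part of $u$ is $\sum(a_nU_n^-+b_nU_n^+)$. Its gradient is obtained by treating the amplitudes as constants, with an error $O(\nu\|u\|_z)$.

To control the evanescent part $u^{\rm ev}$, let $Eg$ be the evanescent solution in the straight well whose coefficients at $z=0$ are $g_n$, $n>N$. The unperturbed form is coercive on evanescent modes, uniformly in $H$. Testing with the conjugate of $u^{\rm ev}-Ef$ gives $\|u^{\rm ev}-Ef\|\le C\nu\|u\|$, and testing with $Eg$ bounds $r$. With $Y=\sup_z(|a|+|b|)$, we obtain for small $\nu$

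$$\|u\|\le C(X+H^{1/2}Y),\quad \|u^{\rm ev}\|\le C(X+\nu H^{1/2}Y),\quad \|r\|_-\le C\big(e^{-2|\beta_{N+1}|H}X+\nu\|u\|\big).\tag{17}$$

Fix $T$, and let $H\to\infty$ through values for which every propagating mode has $e^{2i\beta_nH}\to1$. Such values exist by Dirichlet's approximation theorem. The terms in Eq. (16) that come from $u^{\rm ev}$, or from the $O(\nu)$ errors, have a total integral of at most

$$C\nu H^{1/2}(\|u^{\rm ev}\|+\nu\|u\|)=o(1)(X+Y).$$

What remains is a linear system for $(a,b)$ with coefficients $O(\nu)$. Gronwall's inequality gives $Y\le Ce^{CT}X$ for large $H$. Hence $\|r\|_-=o(1)X$, and $X=0$ implies $u=0$.

Except near the two ends, the coefficients of this system are $\nu$ times trigonometric polynomials in $z$. An integration by parts shows that replacing them by their means changes the solution by $o(1)X$. By the rational independence of the $\beta_n$, the means of $\Pi(U_m^\pm,U_n^\mp)$ vanish, while the mean of $\Pi(U_m^-,U_n^-)$ selects the $(m,n)$ term of Eq. (5). Carrying out the integral in Eq. (15), we find that this mean is

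$$\begin{aligned}
&-(\beta_m\beta_n)^{-1/2}\phi_m'(w)\phi_n'(w)h_{mn}&&\text{(s)},\\
&-(\beta_m\beta_n)^{-1/2}\big[(k^2+\beta_m\beta_n)\phi_m(w)\phi_n(w)h_{mn}+\phi_m(0)\phi_n(0)Z_{mn}\big]&&\text{(p)}.
\end{aligned}$$

By Eq. (4), it equals $2ikS_{mn}$ in either case. The mean of $\Pi(U_m^+,U_n^+)$ is its complex conjugate.

The averaged equations are thus $b'=\nu kSa$ and $a'=\nu kS^{-1}b$, because the complex conjugate of $S$ is its inverse. Equivalently, $(b\pm Sa)'=\pm\nu k(b\pm Sa)$. Up to errors $o(1)X$, therefore,

$$(b-Sa)(0)=e^{-T}(b-Sa)(-H),\qquad (b+Sa)(-H)=e^{-T}(b+Sa)(0).$$

At the floor $b_n=\pm e^{2i\beta_nH}a_n$, with the upper sign in p polarization. The second relation then bounds $a(-H)$, and the first gives

$$\limsup_{H\to\infty}D\le2e^{-2T}\|(S\pm1)^{-1}\| .\tag{18}$$

The norm on the right is finite with probability one.

We now restore the staircase and let $\sigma\to0$, with $S$, $T$ and $H$ fixed. Consider p polarization. Separation of variables in slit $j$ replaces that slit by the term

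$$-k\eta\tan(k\ell_j)[u]_j[v]_j+G_j(u,v)=-\nu\sigma Z(z_j)[u]_j[v]_j+G_j(u,v)\tag{19}$$

in the bilinear form on the rest of the well. Here $[u]_j$ is the mean of $u$ across the opening of the slit, and $G_j$ comes from its evanescent modes. We have $G_j(u,u^*)\ge0$. For a fixed smooth $v$ we also have $G_j(v,v^*)\le C\eta^2$, so that $\sum_jG_j(v,v^*)\to0$.

In axes rotated by $45^\circ$ the staircase is a graph with Lipschitz constant 1. Hence $u$ has a finite-energy extension to the plane, with a bound independent of $\sigma$ [15]. The opening of slit $j$ and the segment $z_j-\sigma<z<z_j$ of the line $x=0$ lie in a common disc of radius $C\sigma$, and these discs have bounded overlap. Apply the Poincaré and trace inequalities on a dyadic chain of discs with radii from $\eta$ to $C\sigma$. They show that $[u]_j$ differs from the mean of $u$ on the segment by at most

$$C\Big[\ln(\sigma/\eta)\int_{\rm disc}|\nabla u|^2\Big]^{1/2}.$$

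Since $\sigma\ln(\sigma/\eta)\to0$, the step function with values $[u]_j$ differs from $u(0,z)$ by $o(1)\|u\|$ in $L^2$.

Take any sequence of solutions for which $I=\|u\|^2+\sum_jG_j(u,u^*)$ is bounded. A subsequence converges weakly in the energy norm, and strongly in $L^2$, both in the well and on $x=0$. Testing with smooth $v$ and using Eq. (19) shows that the limit solves the problem with the straight wall. In the unperturbed region $-\lambda<z<0$ we have $u_n'-|\beta_n|u_n=r_ne^{-|\beta_n|z}$, so that $|r_n|\le Ce^{-|\beta_n|\lambda/2}\|u\|$. Therefore $a$, $b$ and $r$ converge in norm.

If $X\to0$ along the sequence, the limit vanishes, and testing with $u^*$ shows that $I\to0$. It follows that $I\le CX^2$ for small $\sigma$. We may thus apply the same compactness argument to solutions with $X=1$. It shows that the upper limit of the defect as $\sigma\to0$ does not exceed the defect for the straight wall. In s polarization the argument is the same, without the terms (19), once $u$ is extended by zero into the staircase.

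Combining this with Eq. (18), and applying Fatou's lemma to $1-\min(D,1)$, we reach the following conclusion. For any $\delta>0$ we can fix $T$, $H$ and $\sigma$ so that, with probability at least $1-\delta$, all $M$ wells have $D\le\delta$ in the polarizations required.

It remains to exclude the possibility that resonances amplify this small defect. Suppose that $D\le\delta$ in every well and that $\|(1-QS)^{-1}\|\le K$, where $K\ge1$ and $K\delta$ is small. Equations (7) and (14) give $X\le C(1+|a|)$. Equation (8) then gives

$$(1-QS)a=a^0+O\big(\delta(1+|a|)\big).$$

Consequently $y$ differs from its ideal value by at most $CK^2\delta$.

Let $\mathcal N$ be the size of $QS$, and let $\Lambda_j$ be its eigenvalues. Since $QS$ is a contraction,

$$\|(1-QS)^{-1}\|\le2^{\mathcal N-1}\prod_j|1-\Lambda_j|^{-1}.$$

Multiplying $S$ by a uniformly distributed phase rotates all the $\Lambda_j$ and does not change the distribution of $S$. For $0<\epsilon<1$, the probability that some $\Lambda_j$ lies within $\epsilon$ of 1 is therefore at most $\mathcal N\epsilon$. We may take $K=2^{\mathcal N-1}\epsilon^{-\mathcal N}$, and since efficiencies lie between 0 and 1,

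$$|\langle e_m\rangle-\langle e_m\rangle_{\rm ideal}|\le CK^2\delta+\delta+\mathcal N\epsilon .\tag{20}$$

The right side does not depend on $\theta_0$ or $m$. We choose first $\epsilon$, and then $\delta$, to make it smaller than $\lambda/2LN$. Equations (13) and (20) now prove Eq. (2).

To obtain Eq. (3), note that the values $\sin\theta_m$ have spacing $\lambda/L\le2/N$. Comparison with an integral bounds the total shortfall, with an absolute constant, by

$$\frac{\lambda}{2L}\sum_m\min\Big\{1,\frac{C_0}N(\sec^2\theta_0+\sec^2\theta_m)\Big\}\le\frac CN(\sec^2\theta_0+\ln N).$$

The efficiencies sum to 1, and the number of propagating orders differs from $2L/\lambda$ by at most 1. The total excess therefore differs from the total shortfall by at most $\lambda/2L$. After enlarging $C_0$, this proves Eq. (3).

The estimate (3) includes the specular beam and any enhanced backscattering peak. Given a maximum angle of incidence below $90^\circ$ and a tolerance, a sufficiently large $N$ yields one surface that meets the tolerance throughout that range.

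The design has definite limitations. Unlike that of Ref. [1], it is tuned to one wavelength. The wells are deep and the slits are narrow; we have not estimated how deep or how narrow they must be, nor computed $C_0$. Ohmic losses are not included. Finally, in s polarization our construction needs the small undercut, and it does not decide whether a strictly single-valued profile can satisfy Eq. (2) in that polarization.
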